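# Shrinking target problems for arbitrary rational maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f$ be any rational map of degree at least two. For $y\in J(f)$ and $\tau>0$, let $W_\tau(f,y)$ be the set of points $x$ with $d(f^n(x),y)<e^{-\tau n}$ for infinitely many $n$. For every safe $y$ we prove
$$\dim_H W_\tau(f,y)=\sup\{s>0:P(s)>\tau\beta_y(s)\},$$
where $P$ is the hyperbolic pressure and $\beta_y(s)$ is the decay exponent at $y$ of the $s$-dimensional Hausdorff content of the conical set. No assumption is made on critical orbits or cycles. The dimension equals the root $s_\tau$ of $P(s)=\tau s$ for every rational map when $s_\tau\le1$, and this range is sharp. It equals $s_\tau$ for all $\tau$ in a class of maps that strictly contains the one treated by Ji. Finally, we construct a map without neutral cycles for which the dimension is less than $s_\tau$ for a set of safe targets of positive area.

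## 1 Introduction

Let $f$ be a self-map of a metric space $(X,d)$. For $y\in X$ and $\tau>0$, the orbits that approach $y$ at exponential rate $\tau$ form the *shrinking target set*
$$W_\tau(f,y)=\bigcap_{N\ge1}\bigcup_{n\ge N}f^{-n}\big(B(y,e^{-\tau n})\big).$$
This set is usually null for the natural invariant measures, and one asks for its Hausdorff dimension.

Hill and Velani [HV1, HV2] answered the question for hyperbolic rational maps. For every $y$ in the Julia set, the dimension is the root $s_\tau$ of the pressure equation $P(s)=\tau s$. Stratmann, Urbański and Zinsmeister [SUZ] studied a related limsup set built from the preimages of a parabolic point. Their formula has two regimes, one of which depends on the number of petals. Work on other systems is surveyed in [HHL].

Ji [Ji] recently allowed critical points in the Julia set. The maps in [Ji] have no neutral cycles and satisfy one of two growth conditions at each critical value $v$ in the Julia set:

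- $f$ is an at most finitely renormalizable polynomial and $|Df^n(v)|\to\infty$; or
- $\sum_n|Df^n(v)|^{-1}<\infty$.

For these maps Ji proved $\dim_H W_\tau(f,y)=s_\tau$ at safe targets, and the lower bound $s_\tau$ at targets that are not postcritical. The same paper shows that equality can fail at an unsafe target.

One would like the formula to hold at the safe targets of every rational map, or at least of every map without neutral cycles. We show that both statements are false, and we prove the formula that does hold for every rational map.

### 1.1 Statement of results

Throughout, $f$ is a rational map of degree at least two with Julia set $J=J(f)$. We use the spherical metric with density $(1+|z|^2)^{-1}$. Write $\mathcal P(f)$ for the closure of $\bigcup_{n\ge1}f^n(\operatorname{Crit}f)$. A *pullback* of a set $V$ by $f^n$ is a component of $f^{-n}(V)$, and $n$ is its *time*.

**Definition 1.1.** Let $y\in J$.

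1. The point $y$ is *safe* if, for each $\sigma>0$ and all large $n$, the ball $B(y,e^{-\sigma n})$ is disjoint from $\bigcup_{k=1}^nf^k(\operatorname{Crit}f)$.
2. It is *conical* if there is $\rho>0$ such that, for infinitely many $n$, the map $f^n$ sends a neighborhood of $y$ univalently onto $B(f^n(y),\rho)$. The set of conical points is denoted by $J_c=J_c(f)$.
3. It is *shrinking* if it has a neighborhood whose pullbacks by $f^n$ have diameters tending to zero uniformly as $n\to\infty$.

The unsafe points form a set of Hausdorff dimension zero. Every point of $J\setminus\mathcal P(f)$ is safe and shrinking.

Let $\mu$ range over the ergodic probability measures supported on uniformly expanding subsets of $J$, with entropy $h_\mu$ and Lyapunov exponent $\chi_\mu$. Put
$$P(s)=\sup_\mu(h_\mu-s\chi_\mu),\qquad \delta=\delta(f)=\sup_\mu\frac{h_\mu}{\chi_\mu},\qquad s_\tau=\sup_\mu\frac{h_\mu}{\chi_\mu+\tau}.$$
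These are the hyperbolic pressure, the hyperbolic dimension $\delta\in(0,2]$, and the unique root of $P(s)=\tau s$; see [PRS2]. On $[0,\infty)$ the function $P$ is continuous, nonincreasing, and positive exactly on $[0,\delta)$. Also $s_\tau<\delta$, and $s_\tau\to\delta$ as $\tau\to0$.

Write $|U|$ for the diameter of $U$. For $s>0$, the *Hausdorff content* $\mathcal H^s_\infty(E)$ is the infimum of $\sum|U_i|^s$ over countable covers of $E$.

**Definition 1.2.** The *content exponent* of $y\in J$ is
$$\beta_y(s)=\liminf_{r\to0}\frac{\log\mathcal H^s_\infty(J_c\cap B(y,r))}{\log r}\in[s,\infty].$$

If $E\subset B(y,r)$ and $s>s'$, then $\mathcal H^s_\infty(E)\le(2r)^{s-s'}\mathcal H^{s'}_\infty(E)$. Hence
$$\beta_y(s)\ge\beta_y(s')+s-s'\qquad(s>s'). \tag{1.1}$$

**Theorem 1.3.** *Let $f$ be any rational map of degree at least two. For $y\in J$ and $\tau>0$, put*
$$s_\tau(y)=\sup\{s>0:P(s)>\tau\beta_y(s)\}.$$
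*Then $\dim_HW_\tau(f,y)\ge s_\tau(y)$, and equality holds if $y$ is safe.*

To decide when $s_\tau(y)=s_\tau$, consider two qualitative conditions.

**(H1)** Lebesgue almost every point of $\widehat{\mathbb C}$ is conical or converges to an attracting cycle.

**(H2)** The boundary of the immediate basin of each attracting cycle contains a shrinking point.

**Theorem 1.4.** *Let $f$ be any rational map of degree at least two, $y\in J$ and $\tau>0$. Then*
$$\dim_HW_\tau(f,y)\ge\min\{s_\tau,1\}.$$
*In each of the following cases $\dim_HW_\tau(f,y)\ge s_\tau$, with equality if $y$ is safe:*

1. *$\tau\ge P(1)$, that is, $s_\tau\le1$. This includes all $\tau\ge\frac12\log\deg f$.*
2. *$y$ is conical.*
3. *$f$ satisfies* (H1) *and* (H2).

**Corollary 1.5.** *Case (3) applies to all the maps considered in* [Ji]. *It also applies to every quadratic polynomial without neutral cycles whose Julia set has zero area.*

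So the main theorem of [Ji] is recovered, and its lower bound extends to postcritical targets. The second class contains every at most finitely renormalizable quadratic polynomial without neutral cycles [Ly], with no condition on derivative growth. It also contains the Feigenbaum polynomial [DS].

The next two theorems show that the range in (1) cannot be enlarged and that (H1) cannot be dropped from (3).

**Theorem 1.6.** *Let $y$ be a parabolic periodic point with $p$ attracting petals. Then $\beta_y(s)=\max\{s,(p+1)s-p\}$ for $0<s<\delta$. If $y$ is safe, then $\dim_HW_\tau(f,y)$ is the unique root of*
$$P(s)=\tau\max\{s,(p+1)s-p\},$$
*and it is smaller than $s_\tau$ exactly when $\tau<P(1)$.*

For example, $y=1/2$ is safe for $z^2+1/4$, since the critical orbit approaches it at rate $1/n$. For this map $\delta>1$ by [P2], so $P(1)>0$.

**Theorem 1.7.** *There is a rational map $f$ of degree four, with no neutral cycles and no Herman rings, that satisfies* (H2) *and has the following property. There are $\tau_0>0$ and a set $Y\subset J$ of positive area, consisting of safe points, such that*
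$$\dim_HW_\tau(f,y)<s_\tau\qquad\text{for all }y\in Y,\ 0<\tau<\tau_0.$$

Two questions are left open. At unsafe targets we prove only the lower bounds. We also do not know whether (H2) can be removed from Theorem 1.4(3).

### 1.2 Outline of the proof

The lower bound in [Ji] uses one inverse branch of size at least $r^{1+\epsilon}$ inside each target ball $B(y,r)$. Such a branch need not exist in general; it does not at a parabolic point. We use all the parts of $B(y,r)$ that return to large scale, and measure them by Hausdorff content.

Section 2 estimates this content. A rescaling argument in the style of Zalcman [Za] shows that every small circle around $y$ passes through a ball that returns to large scale. This gives $\beta_y(s)=s$ for $s\le1$, $s<\delta$, for every map. For parabolic maps, the same threshold $\min\{1,\delta\}$ appears as the lower dimension of $J$ in [FS]. Under (H1) and (H2), first entry maps and an area comparison give $\beta_y(s)=s$ for all $s<\delta$.

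Section 3 converts content into dimension. For the lower bound, pulling back by $f^n$ increases content by a factor of about $e^{nP(s)}$ until it reaches order one. An intersection lemma in the spirit of [Fa, EB, He] then replaces the Cantor construction. The upper bound uses tree pressure as in [Ji], together with the fact that the non-conical points of $W_\tau(f,y)$ form a set of dimension zero.

Section 4 contains the proofs of the results stated above.

## 2 Charts and the content of the conical set

The goal of this section is the following estimate.

**Proposition 2.1.** *Let $y\in J$ and $0<s<\delta$. Then $\beta_y(s)=s$ in each of the following cases:* (1) *$s\le1$;* (2) *$y\in J_c$;* (3) *$f$ satisfies* (H1) *and* (H2).

### 2.1 Preparations

The letters $c,C$ denote positive constants that may change from line to line. For a ball $B$, write $\lambda B$ for the concentric ball with $\lambda$ times the radius. Put $L=\max|Df|$. We use three standard facts.

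*Exactness* [Mi1]. For each $\rho>0$ there is $l(\rho)$ such that $f^n(B(z,\rho))\supset J$ for all $z\in J$ and $n\ge l(\rho)$.

*Koebe's theorem* [P1, Lemma 1.2]. Let $r$ be small and let $\phi$ be an inverse branch of $f^n$ on $B(z,2r)$. Then $d(\phi(u),\phi(v))\asymp|D\phi(z)|\,d(u,v)$ on $B(z,r)$, and $\phi(B(z,r))\supset B(\phi(z),cr|D\phi(z)|)$. The constants depend only on $f$. In particular $|D\phi(z)|\le C/r$. By exactness, for fixed $r$ we have $|D\phi(z)|\to0$ as $n\to\infty$, uniformly in $z\in J$ and $\phi$.

*The conical set.* We have $\dim_HJ_c=\delta$ [Mc]. Moreover $f(J_c)\subset J_c$ and $f^{-1}(J_c)\subset J_c\cup\operatorname{Crit}f$. Countable sets have zero content, so in content estimates we may treat $J_c$ as completely invariant.

**Definition 2.2.** A ball $B(x,t)$ is a *$K$-chart of time $n$* if it contains a set $U$ such that $f^n|_U$ is $(K/t)$-Lipschitz and $f^n(U)\supset J$.

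If $f^n(U)$ only contains a ball $B(z,\rho)$ with $z\in J$, then by exactness $B(x,t)$ is a $KL^{l(\rho)}$-chart of time $n+l(\rho)$. Suppose in particular that $x\in J$ and that $f^n$ maps a neighborhood of $x$ univalently onto a small ball $B(f^n(x),2\rho)$. Then Koebe's theorem shows that
$$B\big(x,\,C\rho|Df^n(x)|^{-1}\big)\text{ is a }K(\rho)\text{-chart of time }n+l(\rho). \tag{2.1}$$

A $\lambda$-Lipschitz map multiplies content by at most $\lambda^s$. So a $K$-chart $B(x,t)$ of time $n$ satisfies
$$\mathcal H^s_\infty\big(f^{-n}(F)\cap B(x,t)\big)\ge K^{-s}t^s\,\mathcal H^s_\infty(F)\qquad\text{for all }F\subset J. \tag{2.2}$$
For $s<\delta$, taking $F=J_c$ gives
$$\mathcal H^s_\infty(J_c\cap B(x,t))\ge c(f,s,K)\,t^s. \tag{2.3}$$
Thus $\beta_y(s)=s$ whenever, for some $K$, the point $y$ is the center of arbitrarily small $K$-charts.

**Lemma 2.3.** *Let $\nu$ be an outer measure with $\nu(B(x,r))\le Ar^s$ for all balls, and let $F,G\subset\widehat{\mathbb C}$. Suppose that each $x\in F$ is the center of a ball $B(x,t_x)$ with*
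$$\nu(B(x,10t_x))\le A\,\mathcal H^s_\infty(G\cap B(x,t_x)).$$
*Then $\nu(F)\le(3^s+1)A\,\mathcal H^s_\infty(G)$.*

*Proof.* We may assume $t_x\le2$. Let $\{U_i\}$ cover $G$, and pick $u_i\in U_i$. Let $F_1$ be the set of $x\in F$ for which $B(x,t_x)$ meets some $U_i$ with $|U_i|\ge t_x$. The balls $B(u_i,3|U_i|)$ cover $F_1$, so $\nu(F_1)\le3^sA\sum|U_i|^s$.

For $x\in F\setminus F_1$, every $U_i$ that meets $B(x,t_x)$ lies in $B(x,2t_x)$. Vitali's lemma gives disjoint balls $B(x_k,2t_{x_k})$, with $x_k\in F\setminus F_1$, such that the balls $B(x_k,10t_{x_k})$ cover $F\setminus F_1$. Therefore
$$\nu(F\setminus F_1)\le A\sum_k\ \sum_{U_i\subset B(x_k,2t_{x_k})}|U_i|^s\le A\sum_i|U_i|^s.\qquad\square$$

Taking $\nu=\mathcal H^s_\infty$ gives the following special case. If each $x\in F$ is the center of a ball $B(x,t)$ with $\mathcal H^s_\infty(G\cap B(x,t))\ge ct^s$, then
$$\mathcal H^s_\infty(G)\ge c'\,\mathcal H^s_\infty(F),\qquad c'=c'(c,s)>0. \tag{2.4}$$

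### 2.2 Charts on circles

**Lemma 2.4.** *There is $K=K(f)$ such that, for every $y\in J$ and $0<r<1/2$, some point $x$ with $d(x,y)=r$ is the center of a $K$-chart of radius at most $4r$.*

*Proof.* Write $g^\#=|g'|/(1+|g|^2)$, and fix distinct points $a_1,a_2,a_3\in J$. By Montel's theorem there is $M>1$ such that every meromorphic function $g$ on $\mathbb D$ with $g^\#(0)\ge M/2$ takes one of these values. The family
$$\mathcal G=\{g\text{ meromorphic on }\mathbb D:\ g^\#(0)\ge M/2,\ \ g^\#\le LM\}$$
is compact and contains no constant. By Hurwitz's theorem, there is $\rho>0$ such that each $g\in\mathcal G$ satisfies $g(\mathbb D)\supset B(a_i,\rho)$ for some $i$.

Rotate the sphere so that $y=0$. The given circle is $|z|=t$, where $t=\tan r<\min\{1,2r\}$. On $\mathbb D$ we have $\frac12|z-w|\le d(z,w)\le|z-w|$. Put
$$M_n=\max_{|z|\le t}\,(t-|z|)\,(f^n)^\#(z).$$
Then $M_0<1$ and $M_{n+1}\le LM_n$. Since $y\in J$, Marty's criterion shows that $M_n$ is unbounded. So there is $n$ with $M\le M_n\le LM$.

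Let the maximum be attained at $z_0$, and put $u=t-|z_0|$. On the disk $U=\{|z-z_0|<u/2\}$ we have $(f^n)^\#\le2M_n/u$. Hence $w\mapsto f^n(z_0+uw/2)$ belongs to $\mathcal G$. It follows that $f^n|_U$ is $(4LM/u)$-Lipschitz and that $f^n(U)$ contains some $B(a_i,\rho)$.

Let $x$ be a point of the circle nearest to $z_0$. Then $U\subset B(x,2u)$, so $B(x,2u)$ is the required chart. $\square$

### 2.3 First entries near a shrinking point

**Lemma 2.5.** *Let $q\in J$ be shrinking. Every sufficiently small ball $B$ centered at $q$ has the following properties.*

1. *All pullbacks of $2B$ are simply connected.*
2. *There is $N_0$ such that, if $n\ge0$ is the first time with $f^n(x)\in B$, then $f^n$ has degree at most $N_0$ on the pullback of $2B$ containing $x$.*
3. *Let $U$ be a pullback of $2B$ by $f^n$ of degree at most $N$, and let $x\in U\cap f^{-n}(B)$. Then $x$ is the center of a $K$-chart of radius at most $K\,d(x,\partial U)$, where $K=K(f,B,N)$.*

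*Proof.* Let $B$ have radius $\rho$. As $\rho\to0$, the pullbacks of $2B$ become uniformly small. This holds for large times because $q$ is shrinking, and for the remaining times because each iterate is a finite map. So for small $\rho$, each pullback lies in a disk on which $f$ is a power map in suitable coordinates. Induction on the time gives (1).

Decrease $\rho$ so that $2B$ is disjoint from every critical orbit whose closure does not contain $q$. For each other critical point $a$, fix $k_a\ge0$ with $f^{k_a}(a)\in\frac12B$. Choose $m\ge1$ such that pullbacks of $2B$ of time at least $m$ have diameter less than $\rho/2$.

For (2), let $U_j$ be the pullback of $2B$ by $f^{n-j}$ containing $f^j(x)$. Suppose that $U_j$ contains a critical point $a$. Then $k_a$ is defined. If $n-j\ge k_a+m$, then $U_{j+k_a}$ meets $\frac12B$ and has diameter less than $\rho/2$. This forces $f^{j+k_a}(x)\in B$, contrary to the choice of $n$. Hence the degree is at most $(\deg f)^{m+\max k_a}$.

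For (3), let $U'$ be the pullback of $B$ by $f^n$ containing $x$. By the distortion lemma for proper maps of bounded degree [CJY, Lemma 2.2], the hyperbolic diameter of $U'$ in $U$ is bounded in terms of $N$. Put $t=d(x,\partial U)$. Koebe's theorem gives $U'\subset B(x,Ct)$, and $d(z,\partial U)\ge t/C$ for $z\in U'$.

Since $f^n(U)=2B$, Cauchy's estimate gives $d(f^n(z),f^n(w))\le(C'/t)\,d(z,w)$ for $z,w\in U'$ with $d(z,w)\le t/(2C)$. For the other pairs this bound is trivial. Finally $f^n(U')=B$, which proves (3). $\square$

The open set $V$ in the next proof is constructed like the nice sets of Rivera-Letelier [RL].

**Lemma 2.6.** *Let $q$ be a repelling periodic point that is shrinking. If $q$ lies in the closure of the forward orbit of $y$, then for some $K$ the point $y$ is the center of arbitrarily small $K$-charts.*

*Proof.* Preimages of shrinking points are shrinking. After replacing $f$ by an iterate and $q$ by a point of its cycle, we may therefore assume $f(q)=q$. Take a linearizing coordinate $\zeta$ with $f(\zeta)=\lambda\zeta$, and write $D_r=\{|\zeta|<r\}$. Fix a small $R$ such that the pullbacks of $D_R$ shrink. Each $\lambda^{-n}D_R$ is a component of $f^{-n}(D_R)$. Put $r=R|\lambda|^{-m}/4$, with $m$ large.

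*Step 1. A pullback $Y$ of $D_{2r}$ by $f^n$ that meets $D_{2r}$ either equals $\lambda^{-n}D_{2r}$ or has $\zeta$-diameter less than $r/2$.*

If $n\le m$, then $Y$ meets $\lambda^{-n}D_R$, so the first alternative holds. If $n>m$, then $f^m(Y)$ meets $D_{R/2}$ and lies in a pullback of $D_{R/2}$ by $f^n$. For large $m$, it therefore lies in $D_R$ and has $\zeta$-diameter less than $R/8$. Since $Y=\lambda^{-m}f^m(Y)$, the second alternative holds.

*Step 2. The component $V$ of $\bigcup_{n\ge0}f^{-n}(D_r)$ containing $q$ lies in $D_{2r}$.*

Let $V^k$ be the component of $\bigcup_{n\le k}f^{-n}(D_r)$ containing $q$. Then $V=\bigcup_kV^k$ and $V^0=D_r$. Assume $V^{k-1}\subset D_{2r}$, and let $z\in V^k\setminus D_r$. Join $D_r$ to $z$ by a shortest chain of pullbacks of $D_r$ with times in $[1,k]$, in which consecutive members intersect. No member of the chain is contained in $D_r$.

Let $Y$ be the union of the chain, and let $n$ be the least time occurring in it. The connected set $f^n(Y)$ contains $D_r$ and lies in $V^{k-1}$. So $Y$ lies in a pullback of $D_{2r}$ by $f^n$ that meets $D_r$. This pullback is not $\lambda^{-n}D_{2r}$, since otherwise the member of time $n$ would be $\lambda^{-n}D_r\subset D_r$. Step 1 now gives $z\in D_{2r}$, completing the induction.

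By the definition of $V$, every pullback of $V$ that meets $V$ is contained in $V$. The sets $V_j=\lambda^{-j}V$ have the same property. Indeed, if a pullback $Y$ of $V_j$ meets $V_j$, then $f^j(Y)$ lies in a pullback of $V$ that meets $V$. Thus $f^j(Y)\subset V$, and so $Y\subset V_j$.

*Step 3. Construction of the charts.*

Fix $B$ as in Lemma 2.5 with $2B\subset V$. Given $j$, let $n$ be the first entry time of $y$ into $V_j$. Let $n'$ be the first entry time of $f^{n+j}(y)$ into $B$. Let $U$ be the pullback of $2B$ by $f^{n+j+n'}$ containing $y$, and put $U_i=f^i(U)$.

The map $f^{n'}$ has degree at most $N_0$ on $U_{n+j}$. By Step 2, $U_{n+j}\subset V$. Hence $U_n\subset V_j$, and $f^j$ is univalent on $U_n$.

For $i\le n$, let $Y_i\supset U_i$ be the pullback of $V_j$ by $f^{n-i}$ containing $f^i(y)$. Suppose $Y_i$ meets $Y_k$ with $i<k\le n$. Then $Y_{i+n-k}$ meets $V_j$ and hence lies in $V_j$, contrary to the choice of $n$. So the sets $U_0,\dots,U_n$ are disjoint, and each critical point lies in at most one of them.

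The degree of $f^{n+j+n'}:U\to2B$ is therefore at most $N_0(\deg f)^{2\deg f-2}$, independently of $j$. Since $|U|\to0$ as $j\to\infty$, Lemma 2.5(3) gives the charts. $\square$

### 2.4 Proof of Proposition 2.1

*Case (1).* For each $0<r'<r/5$, choose the point given by Lemma 2.4 on the circle of radius $r'$. Let $F$ be the set of these points. The 1-Lipschitz map $d(\cdot,y)$ sends $F$ onto $(0,r/5)$. Since $s\le1$, we get $\mathcal H^s_\infty(F)\ge(r/5)^s$. The charts lie in $B(y,r)$, so (2.3) and (2.4) give $\mathcal H^s_\infty(J_c\cap B(y,r))\ge cr^s$.

*Case (2).* This follows from (2.1) and (2.3).

*Case (3).* Repelling periodic points are dense in the boundary of each component of an immediate attracting basin [PZ], and shrinking is an open condition. By (H2), we can choose for each attracting cycle a repelling periodic shrinking point $q$ on the boundary of its immediate basin. If one of these points lies in the closure of the orbit of $y$, Lemma 2.6 finishes the proof.

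Otherwise, choose balls $B_q$ as in Lemma 2.5 such that the orbit of $y$ avoids every $2B_q$. Put
$$\Omega=\bigcup_q\bigcup_{n\ge0}f^{-n}(B_q).$$
For $x\in\Omega$, take the first entry of $x$ into one of the balls $B_q$. The corresponding pullback of $2B_q$ does not contain $y$. By Lemma 2.5, $x$ is the center of a $K$-chart of radius at most $Kd(x,y)$, with $K$ independent of $x$. So (2.3) and (2.4) give
$$\mathcal H^s_\infty(\Omega\cap B(y,r))\le C\,\mathcal H^s_\infty(J_c\cap B(y,Cr)). \tag{2.5}$$

Next we compare $\Omega$ with the union $\mathcal A$ of the attracting basins. Let $T\Subset\mathcal A$ be an open neighborhood of the attracting cycles with $f(T)\subset T$. Choose $k\ge1$ such that $f^{k-1}$ maps every critical point in $\mathcal A$ into $T$. Then
$$Z=f^{-k}(\overline T)\setminus f^{-(k-1)}(T)$$
is a compact subset of $\mathcal A\setminus\mathcal P(f)$. Every point of $\mathcal A$ close enough to $J$ has an iterate in $Z$.

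Each component of $\mathcal A$ meets $\Omega$, because an iterate maps it onto a component that has some $q$ on its boundary. Also, $\mathcal P(f)\cap\mathcal A$ is countable and closed in $\mathcal A$. Hence each point of $Z$ lies in a Jordan domain $\Delta\subset\mathcal A\setminus\mathcal P(f)$ that meets $\Omega$. By compactness, $Z$ is covered by finitely many compact sets $Z_i$ lying in such domains $\Delta_i$. Fix closed disks $E_i\subset\Delta_i\cap\Omega$.

Let $x\in\mathcal A$ be close to $J$, with $f^n(x)\in Z_i$. Let $\phi:\Delta_i\to\mathcal A$ be the inverse branch of $f^n$ sending $f^n(x)$ to $x$. Its image avoids $J$, and $\phi(E_i)\subset\Omega$. By Koebe's theorem, there is $t\le Cd(x,J)$ such that $\Omega\cap B(x,t)$ contains a ball of radius $t/C$. Since $s<2$, (2.4) gives for small $r$
$$\mathcal H^s_\infty(\mathcal A\cap B(y,r))\le C\,\mathcal H^s_\infty(\Omega\cap B(y,Cr)). \tag{2.6}$$

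By (H1), the set $(J_c\cup\mathcal A)\cap B(y,r)$ has full area in $B(y,r)$, so its content is at least $cr^s$. Combining this with (2.5) and (2.6), we obtain $\mathcal H^s_\infty(J_c\cap B(y,Cr))\ge cr^s$. $\square$

## 3 From content to Hausdorff dimension

In this section $f$ is an arbitrary rational map of degree at least two.

### 3.1 The lower bound

**Lemma 3.1.** *Let $s>0$ and $0<a<P(s)$. There are $c>0$ and $n_0$ such that, for all $n\ge n_0$ and $F\subset J$,*
$$\mathcal H^s_\infty(F)\ge e^{-an}\quad\Longrightarrow\quad\mathcal H^s_\infty(f^{-n}(F))\ge c.$$

*Proof.* Choose an ergodic measure $\mu$ on a uniformly expanding set $X$ whose entropy $h$ and exponent $\chi$ satisfy $h-s\chi>a$. By uniform expansion and (2.1), there are $K$ and $l$ such that, for every $x\in X$ and $n\ge l$, the ball $B(x,t_n)$ is a $K$-chart of time $n$. Here $t_n=t_n(x)=C|Df^{n-l}(x)|^{-1}$.

Birkhoff's theorem and the dimension formula for ergodic measures [PU] give, for $\mu$-almost every $x$,
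$$\frac{\log t_n}{n}\to-\chi,\qquad\lim_{r\to0}\frac{\log\mu(B(x,r))}{\log r}=\frac h\chi>s.$$
So there are a Borel set $X'\subset X$ of positive measure and constants $n_0,r_0$ such that, for $x\in X'$,
$$\mu(B(x,10t_n))\le t_n^se^{-an}\quad(n\ge n_0),\qquad\mu(B(x,r))\le r^s\quad(r\le r_0).$$

The restriction $\nu$ of $\mu$ to $X'$ satisfies $\nu(B(x,r))\le Ar^s$ for all balls and some $A$. If $\mathcal H^s_\infty(F)\ge e^{-an}$ and $x\in X'$, then (2.2) gives
$$\nu(B(x,10t_n))\le K^s\,\mathcal H^s_\infty(f^{-n}(F)\cap B(x,t_n)).$$
Lemma 2.3 yields $\mu(X')\le C\,\mathcal H^s_\infty(f^{-n}(F))$. $\square$

**Lemma 3.2.** *Let $\mathcal H^s_\infty(E)>0$, and let $G_1,G_2,\dots$ be open sets such that*
$$\limsup_{r\to0}r^{-s}\,\mathcal H^s_\infty(E\cap G_j\cap B(x,r))>0\qquad\text{for all }x\in E,\ j\ge1.$$
*Then $\mathcal H^s_\infty(\bigcap_jG_j)>0$.*

*Proof.* Suppose not. Cover $\bigcap_jG_j$ by balls $B(z_i,r_i)$ with $\sum(4r_i)^s<\mathcal H^s_\infty(E)$. Let $m$ be the finite measure with mass $r_i^s$ at $z_i$.

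For $\eta>0$, let $Z_\eta$ be the set of points $x$, other than the $z_i$, with $\limsup_{r\to0}r^{-s}m(B(x,r))>\eta$. Apply Vitali's lemma to balls that avoid $z_1,\dots,z_k$. This gives $\mathcal H^s_\infty(Z_\eta)\le10^s\eta^{-1}\sum_{i>k}r_i^s$ for every $k$. Hence $Z=\bigcup_{\eta>0}Z_\eta$ has zero content.

For $j\ge0$, put
$$E_j=E\setminus\Big(Z\cup\bigcup_iB\big(z_i,(1+2^{-j})r_i\big)\Big).$$
The set $E_0$ is nonempty by the choice of the cover.

Let $x\in E_{j-1}$. If $B(z_i,(1+2^{-j})r_i)$ meets $B(x,r)$, then $r_i<2^jr$, and so $z_i\in B(x,2^{j+2}r)$. Therefore
$$\mathcal H^s_\infty\big((E\setminus E_j)\cap B(x,r)\big)\le4^sm(B(x,2^{j+2}r))=o(r^s).$$
By hypothesis, every neighborhood of $x$ then meets $E_j\cap G_j$.

We can thus choose inductively points $x_j\in E_j$ and nested closed balls centered at them, with the $j$-th ball contained in $G_j$ and radii tending to zero. The limit of the $x_j$ lies in $\bigcap_jG_j$ but in none of the balls $B(z_i,r_i)$. This is a contradiction. $\square$

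**Proposition 3.3.** *If $y\in J$ and $P(s)>\tau\beta_y(s)$, then $\mathcal H^s_\infty(W_\tau(f,y))>0$.*

*Proof.* Since $P(s)>0$, we have $s<\delta$ and $\mathcal H^s_\infty(J_c)>0$. Choose $b>\beta_y(s)$ and $a$ with $\tau b<a<P(s)$. For $N\ge1$ and $k\ge0$, put
$$G_{N,k}=\bigcup_{n\ge N}f^{-n}\big(B(y,e^{-\tau(n+k)})\big).$$

Fix $N$ and $k$. There are arbitrarily small $r$ with $\mathcal H^s_\infty(J_c\cap B(y,r))\ge r^b$. Let $n$ be the largest integer with $e^{-\tau(n+k)}\ge r$. If $r$ is small enough, then $n\ge\max\{N,n_0\}$ and $r^b\ge e^{-\tau b(n+k+1)}\ge e^{-an}$. Lemma 3.1, applied to $F=J_c\cap B(y,r)$, gives
$$\mathcal H^s_\infty(J_c\cap G_{N,k})\ge c,$$
with $c$ independent of $N$ and $k$.

By (2.1), each $x\in J_c$ is the center of arbitrarily small $K$-charts $B(x,t)$, for some $K=K(x)$. Let $k$ be the time of such a chart. Since $f^{-k}(G_{N,k})\subset G_{N,0}$, (2.2) gives
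$$\mathcal H^s_\infty(J_c\cap G_{N,0}\cap B(x,t))\ge cK^{-s}t^s.$$
Now apply Lemma 3.2 to $E=J_c$ and the open sets $G_{N,0}$, whose intersection is $W_\tau(f,y)$. $\square$

### 3.2 The upper bound

Call $m$ a *$\rho$-univalent time* for $z$ if $f^m$ maps a neighborhood of $z$ univalently onto $B(f^m(z),\rho)$. The following count adapts the pullback construction of [PRS1, GPR].

**Lemma 3.4.** *For each $0<\epsilon<1$ there are $\rho,C>0$ with the following property. For all $y\in J$ and $n\ge1$, at most $C(e\deg f)^{\epsilon n}$ points of $f^{-n}(y)$ have no $\rho$-univalent time in $[\epsilon n,n]$.*

*Proof.* For $z\in f^{-n}(y)$, write $z_j=f^j(z)$ and put $m_0=n$. Given $m_i$, pull back $B(z_{m_i},\rho)$ along the orbit of $z$. If none of the pullbacks at $z_j$, $0\le j<m_i$, contains a critical point, stop. In this case $m_i$ is a $\rho$-univalent time.

Otherwise, let $m_{i+1}<m_i$ be the largest index at which the pullback contains a critical point $c_{i+1}$. The data $z_{m_i},m_{i+1},c_{i+1}$ leave at most $\deg f$ possibilities for $z_{m_{i+1}}$.

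Fix $N$. We claim that, for small $\rho$, among any $2\deg f$ consecutive gaps $m_i-m_{i+1}$ at least one exceeds $N$. Indeed, if a gap is at most $N$, then both $d(z_{m_{i+1}},c_{i+1})$ and $d(f^{m_i-m_{i+1}}(c_{i+1}),z_{m_i})$ tend to zero uniformly with $\rho$. If the claim failed, letting $\rho\to0$ would give a list of $2\deg f$ critical points in $J$, each mapped to the preceding one by a positive iterate. Two of them coincide. This gives a periodic critical point in $J$, which is impossible.

So the procedure stops after $k\le k_n:=2\deg f\,(n/N+1)$ steps. If $N$ is large, the number of possible sequences $(m_i,c_i,z_{m_i})_{1\le i\le k}$ is at most
$$\sum_{k\le k_n}\binom nk\big(2(\deg f)^2\big)^k\le Ce^{\epsilon n}.$$
For the points being counted, $m_k<\epsilon n$. Hence $z_{m_k}$ leaves at most $(\deg f)^{\epsilon n}$ possibilities for $z$. $\square$

We also use the tree pressure formula [P3, Theorem 2.2]. For every rational map of degree at least two, every safe $y\in J$ and every $s>0$,
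$$\limsup_{n\to\infty}\frac1n\log\sum_{z\in f^{-n}(y)}|Df^n(z)|^{-s}=P(s). \tag{3.1}$$

**Proposition 3.5.** *If $y$ is safe and $P(s)<\tau\beta_y(s)$, then $\mathcal H^s_\infty(W_\tau(f,y))=0$.*

*Proof.* Put $W=W_\tau(f,y)$ and $B_n=B(y,e^{-\tau n})$. For large $n$, the ball $B(y,2e^{-\tau n/2})$ contains no critical value of $f^n$. By Koebe's theorem, every pullback of $B_n$ of time at most $n$ has diameter at most $Ce^{-\tau n/2}$. These pullbacks meet $J$, so $W\subset J$. For $z\in f^{-n}(y)$, let $\phi_{n,z}$ be the inverse branch of $f^n$ with $\phi_{n,z}(y)=z$.

*Non-conical points.* Fix $\epsilon$, and take $\rho$ from Lemma 3.4. Suppose that $n$ is large and that $z\in f^{-n}(y)$ has a $\rho$-univalent time $m\in[\epsilon n,n]$. Then $f^m(\phi_{n,z}(B_n))\subset B(f^m(z),\rho/2)$. So $m$ is a $(\rho/2)$-univalent time for every point of $\phi_{n,z}(B_n)$.

It follows that each point of $W\setminus J_c$ lies, for infinitely many $n$, in a set $\phi_{n,z}(B_n)$ with $z$ among the points counted in Lemma 3.4. Hence
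$$\dim_H(W\setminus J_c)\le2\epsilon(1+\log\deg f)/\tau.$$
Letting $\epsilon\to0$ gives $\dim_H(W\setminus J_c)=0$.

*Conical points.* Choose $a>P(s)$ and $0<b<\beta_y(s)$ with $a<\tau b$. For every large $N$, the sets $\phi_{n,z}(J_c\cap B_n)$ with $n\ge N$ cover $W\cap J_c$. By Koebe's theorem and (3.1),
$$\mathcal H^s_\infty(W\cap J_c)\le C\sum_{n\ge N}\ \sum_{z\in f^{-n}(y)}|Df^n(z)|^{-s}\,\mathcal H^s_\infty(J_c\cap B_n)\le C\sum_{n\ge N}e^{(a-\tau b)n}.$$
The right side tends to zero as $N\to\infty$. $\square$

## 4 Proofs of the main results

### 4.1 The dimension formula

*Proof of Theorem 1.3.* By Proposition 2.1(1), the set defining $s_\tau(y)$ contains all small $s>0$. The lower bound is Proposition 3.3.

Let $y$ be safe and $s>s'>s_\tau(y)$. Then $P(s)\le P(s')\le\tau\beta_y(s')$, and (1.1) gives $P(s)<\tau\beta_y(s)$. By Proposition 3.5, $\dim_HW_\tau(f,y)\le s$. $\square$

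*Proof of Theorem 1.4.* Since $\beta_y(s)\ge s$, we always have $s_\tau(y)\le s_\tau$. Proposition 2.1 gives $\beta_y(s)=s$ for $s<\min\{s_\tau,1\}$. In each of the three cases it gives $\beta_y(s)=s$ for all $s<s_\tau$. Now apply Theorem 1.3.

Finally, Ruelle's inequality $h_\mu\le2\chi_\mu$ and the bound $h_\mu\le\log\deg f$ give $P(1)\le\frac12\log\deg f$. $\square$

*Proof of Corollary 1.5.* Hyperbolic maps satisfy both conditions, so we consider only non-hyperbolic maps.

Let $f$ be a map considered in [Ji]. Rivera-Letelier and Shen proved that pullbacks of balls of a fixed radius centered in $J$ shrink at a uniform polynomial rate [RLS, Theorem A]. This gives (H2) and excludes Herman rings. They also proved that the conformal measure of exponent $\dim_HJ$ is unique and is carried by $J_c$ [RLS, Main Theorem]. If $J$ has positive area, this measure is normalized Lebesgue measure on $J$. Hence (H1) holds.

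Now let $f$ be a non-hyperbolic quadratic polynomial as in the corollary. Its Fatou set is the basin of infinity, whose boundary is $J$. So (H1) holds, and (H2) holds if $J\not\subset\mathcal P(f)$.

If $J\subset\mathcal P(f)$, then the critical orbit is infinite. Moreover $f$ is not renormalizable, since finitely many small Julia sets cannot cover $J$. By Yoccoz's theorem [Mi2], the maximal diameter of the puzzle pieces of depth $n$ tends to zero. Any point of $J$ in the interior of a puzzle piece is then shrinking. $\square$

### 4.2 Parabolic targets

*Proof of Theorem 1.6.* By Proposition 2.1(1), we may assume $1<s<\delta$. Let $g$ be an iterate of $f$ that fixes $y$ with multiplier one.

We use the standard description of the repelling petals [Mi1, §10]. There are $p$ univalent maps $\Psi$, defined on a left half-plane, with $g(\Psi(w-1))=\Psi(w)$. Their images cover a punctured neighborhood of $y$ in $J$. Each set $\Psi^{-1}(J)$ lies in a horizontal strip, on which
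$$d(\Psi(w),y)\asymp|w|^{-1/p},\qquad|D\Psi(w)|\asymp|w|^{-1-1/p}.$$
Cutting the strips into rectangles of unit width gives
$$\mathcal H^s_\infty(J\cap B(y,r))\le C\sum_{j\ge cr^{-p}}j^{-s(1+1/p)}\le Cr^{(p+1)s-p}.$$

For the reverse inequality, fix $\Psi$ and a point $w_0\in\Psi^{-1}(J)$ at distance more than one from the boundary of the half-plane. Put $D_j=\Psi(\{|w-w_0+j|<1/4\})$. Choose $N\asymp r^{-p}$ such that $D_j\subset B(y,r)$ for $N\le j\le2N$, and put $\ell=N^{-1-1/p}$.

For $i\ne j$ in this range, Koebe's theorem gives $|D_j|\asymp\ell$ and $d(D_i,D_j)\ge c|i-j|\ell$. The map $g^j:D_j\to D_0$ is onto and $(C/\ell)$-Lipschitz. By (2.3), $\mathcal H^s_\infty(J_c\cap D_j)\ge c\ell^s$.

Consider the outer measure
$$\nu(E)=\sum_{j=N}^{2N}\mathcal H^s_\infty(E\cap J_c\cap D_j).$$
A set $E$ meets at most $C(1+|E|/\ell)$ of these $D_j$. Since $s>1$, it follows that $\nu(E)\le C|E|^s$, and hence $\nu\le C\mathcal H^s_\infty$. Therefore
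$$\mathcal H^s_\infty(J_c\cap B(y,r))\ge cN\ell^s\asymp r^{(p+1)s-p}.$$

This proves the formula for $\beta_y$. The remaining assertions follow from Theorem 1.3. $\square$

### 4.3 A counterexample without neutral cycles

We insert a repeller of large dimension into the basin of infinity of a polynomial whose Julia set has positive area. Avila and Lyubich observed in [AL1] that the hyperbolic dimension can be raised within the hybrid class of a Feigenbaum map. Here we also need to control all the other critical orbits.

We use two known results.

**(a)** There is an infinitely renormalizable quadratic polynomial $G$ whose Julia set has positive area [AL2, Theorem 1.1], and for which the following holds [AL1, Theorems C and D]. We have $\delta(G)<2$, and for $t>\delta(G)$ and $z\in\mathbb C\setminus\mathcal P(G)$,
$$\sum_{n\ge0}\ \sum_{G^n(w)=z}|DG^n(w)|^{-t}<\infty.$$

**(b)** There are polynomials $Q(w)=w^2+b$ with an attracting cycle in $\mathbb C$ and with $\dim_HJ(Q)$ arbitrarily close to $2$. Indeed, Shishikura [Sh2] proved that the hyperbolic dimension equals $2$ at some parameters on the boundary of the Mandelbrot set. The hyperbolic dimension is lower semicontinuous, and the centers of hyperbolic components accumulate at these parameters.

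All finite cycles of $G$ are repelling. The set $J(G)$ contains the finite critical orbit and has connected complement.

*Proof of Theorem 1.7.* Fix $t\in(\delta(G),2)$. Choose $Q$ as in (b) with $b\ne0$ and $\dim_HJ(Q)>t$.

After a translation, $G(z)=(z+100)^2+c_*-100$ with $|c_*|\le2$. The disk $V=\{|z+100|<10\}$ satisfies $J(G)\subset G^{-1}(V)\Subset V$. Put $T=\{|z|>1000\}\cup\{\infty\}$. Then $G(T)\subset T$, and $T$ lies in the basin of infinity. On $\{|z|\le2\}$, the map $G$ takes values in $T$ and has no critical points.

*Step 1. The map.* Let $\theta$ be a smooth function equal to $1$ for $|z|\le1$ and to $0$ for $|z|\ge2$. For small $\epsilon>0$, define $g$ by
$$\frac1{g(z)}=\frac1{G(z)}+\theta(z)\,\frac{\epsilon}{z^2+b\epsilon^2}.$$
Outside the annulus $1\le|z|\le2$, the map $g$ is meromorphic. On the annulus, $g\to G$ in $C^1$ as $\epsilon\to0$. Thus $g$ is quasiregular with dilatation tending to one. It has four simple zeros, so its degree is four.

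The annulus is mapped into $T$, so each orbit meets it at most once. By the basic lemma of quasiconformal surgery [Sh1], there is a $\kappa$-quasiconformal homeomorphism $h$ of the sphere such that $f=h\circ g\circ h^{-1}$ is rational. Here $\kappa\to1$ as $\epsilon\to0$. Both $h$ and $h^{-1}$ are $(1/\kappa)$-Hölder and preserve sets of zero area.

Put $\Lambda=h(J(G))$. This is a subset of $J(f)$ of positive area.

*Step 2. The critical orbits.* For $|\epsilon w|<1$ we have
$$\frac{g(\epsilon w)}{\epsilon}=\Big(\frac{\epsilon}{G(\epsilon w)}+\frac1{Q(w)}\Big)^{-1}. \tag{4.1}$$
This converges to $Q(w)$ locally uniformly in $\mathbb C$ as $\epsilon\to0$.

In $|z|\ge1$, the only critical points of $g$ are $-100$ and $\infty$. A critical point $z=\epsilon w$ in the unit disk satisfies
$$(z^2+b\epsilon^2)^2=-2\epsilon z\,G(z)^2/G'(z),$$
so $\epsilon^2|Q(w)|^2\asymp|w|$. As $\epsilon\to0$, there are only two possibilities along subsequences.

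- We have $w\to0$. By (4.1), $z$ is then attracted by the continuation of the attracting cycle of $Q$.
- We have $|w|\asymp\epsilon^{-2/3}$. Then $\epsilon Q(w)\to\infty$, so $g(z)\to G(0)\in T$.

For small $\epsilon$, all critical points of $f$ except $h(-100)$ therefore converge to attracting cycles. Hence $\mathcal P(f)\cap J(f)\subset\Lambda$.

All cycles in $\Lambda$ are repelling, because $h$ conjugates $G$ to $f$ on $V$. No Fatou component of $f$ has its boundary in $\Lambda$. Such a component would contain the connected set $\widehat{\mathbb C}\setminus\Lambda$, whereas $f$ has two attracting cycles.

Parabolic cycles, Cremer cycles and boundaries of rotation domains always lie in $\mathcal P(f)\cap J(f)$ [Mi1]. So $f$ has no neutral cycles and no Herman rings. Also, the boundary of each immediate basin contains a point outside $\mathcal P(f)$, which gives (H2).

*Step 3. The hyperbolic dimension.* By (4.1) and the stability of expanding repellers [PU], the map $g$ has an expanding repeller $X_\epsilon$ with $\dim_HX_\epsilon\to\dim_HJ(Q)$. Being conical is a topological property, so $h(X_\epsilon)\subset J_c(f)$. We may therefore fix $\epsilon$ so small that
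$$\delta(f)\ge\kappa^{-1}\dim_HX_\epsilon>\kappa t=:t'.$$
In particular $t'<2$.

For the same reason, and because $g=G$ on $V$, we have $J_c(f)\cap\Lambda\subset h(J_c(G))$. Hence
$$\dim_H(J_c(f)\cap\Lambda)\le\kappa\,\delta(G)<t'. \tag{4.2}$$

*Step 4. The content near $\Lambda$.* Cover $\overline V\setminus G^{-1}(V)$ by finitely many closed disks whose doubles avoid $J(G)$. Their pullbacks under the iterates of $G$ are compact, avoid $J(G)$, and cover $V\setminus J(G)$. By (a) and Koebe's theorem, the $t$-th powers of their diameters are summable.

The images $E_i$ of these pullbacks under $h$ cover $h(V)\setminus\Lambda$ and satisfy $\sum|E_i|^{t'}<\infty$. Let $m$ be the finite measure that puts mass $|E_i|^{t'}$ at one point of each $E_i$. Almost every $y\in\Lambda$ has the following three properties:

- The point $y$ is safe for $f$.
- We have $m(B(y,r))=O(r^2)$ as $r\to0$, by the Lebesgue differentiation theorem.
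- We have $d(y,E_i)>|E_i|$ for all but finitely many $i$, by the Borel–Cantelli lemma and $\sum|E_i|^2<\infty$.

Let $Y$ be the set of such points, and let $y\in Y$. For small $r$, each $E_i$ that meets $B(y,r)$ lies in $B(y,2r)$. Together with (4.2), this gives
$$\mathcal H^{t'}_\infty(J_c(f)\cap B(y,r))\le m(B(y,2r))=O(r^2).$$
Thus $\beta_y(t')\ge2$. By (1.1), $\beta_y(s)\ge s+2-t'$ for all $s\ge t'$.

Since $\delta(f)>t'$, there is $\tau_0>0$ such that $s_\tau>t'$ for $0<\tau<\tau_0$. Fix such a $\tau$. We have $P(s_\tau)=\tau s_\tau$ and $2-t'>0$. By continuity, some $s\in(t',s_\tau)$ satisfies
$$P(s)<\tau(s+2-t')\le\tau\beta_y(s).$$
Proposition 3.5 gives $\dim_HW_\tau(f,y)\le s<s_\tau$ for every $y\in Y$. $\square$
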